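\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Eav}{E_{\rm av}}
\newcommand{\Emin}{E_{\min}}
\newcommand{\Emax}{E_{\max}}
\newcommand{\Ee}{{\cal E}}

\begin{document}

\title{Exact results on the non-thermal statistics of isolated spin clusters after a series of perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of up to 16 spins have indicated that a series of magnetic field pulses overpopulates both ends of the energy spectrum and generates a statistics resembling the quantum micro-canonical (QMC) one. We treat this problem analytically. For the chain used in those simulations, we show that, at low temperatures and for weak pulses, the occupations of the lowest and the highest levels exceed the thermal ones by factors exponential in the number of spins. The QMC statistics, however, cannot be reached at any nonzero energy density. For a cluster with random many-spin interactions, we obtain the entire distribution for any initial temperature and any number of pulses. It is a superposition of canonical distributions with positive weights. Its variance and its values at both ends of the spectrum lie strictly between the canonical and the QMC ones.
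\end{abstract}

\maketitle

Heating of isolated quantum systems by time-dependent fields is often described by a canonical ensemble with a slowly changing temperature\cite{Ikeda}. An isolated system, however, has no means of restoring this ensemble: once the fields are off, the occupations of its eigenstates are frozen. One therefore needs to know which occupations the driving actually leaves behind.

Ji and Fine\cite{Ji} addressed this question by simulating clusters of up to 16 spins 1/2 under field pulses separated by random delays. They observed an excess over the thermal occupations at both ends of the spectrum. They also found semi-quantitative agreement with the quantum micro-canonical (QMC) ensemble, which consists of all wave functions with a given average energy\cite{Wootters,Fine}. The dependence of these findings on the size and the type of the cluster was left open.

Later work has clarified several related points. The QMC ensemble condenses into the ground state\cite{Fine}, and the scaling of this transition is now known\cite{White}. Bunin et al.\cite{Bunin} derived a non-canonical energy variance from a Fokker-Planck equation, which assumes small work per cycle and does not control the ends of the spectrum. For a single quench in models with random interactions, Kota and Vyas\cite{Kota} matched four moments of the energy distribution to a conditional $q$-normal law, and Louw\cite{Louw} obtained the exact change of temperature in a large-interaction-order limit. We are not aware of a derivation of the two-sided excess, or of its relation to the QMC statistics.

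In this paper, we derive the two-sided excess for arbitrarily long chains with the Hamiltonian of Ref.~\cite{Ji}, and we show that it is not a precursor of the QMC statistics. We then solve the problem completely for a cluster with random interactions. All proofs are given in the supplementary material.

We consider $N$ spins 1/2 with a traceless Hamiltonian $H$, prepared in the state $\rho_0\propto e^{-\beta H}$ with $0<\beta<\infty$. Each cycle consists of a random delay $t_n$ and a short pulse, treated as instantaneous:
\begin{equation}
\rho_n=Re^{-iHt_n}\rho_{n-1}e^{iHt_n}R^\dagger,\qquad R=e^{i\theta M_x},
\label{cycle}
\end{equation}
where $M_x=\sum_iS_i^x$. We compare the resulting occupation per eigenstate, $p(E)$, with the canonical and the QMC laws
\begin{equation}
p_C(E)\propto e^{-\beta'E},\qquad p_Q(E)\propto\frac{1}{E-z}.
\label{laws}
\end{equation}
Here $z$ lies below the spectrum. Both $\beta'$ and $z$ are fixed by the actual average energy $\Eav$.

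We begin with the periodic chain of Ref.~\cite{Ji},
\begin{equation}
H=\sum_{i=1}^N\left(2S_i^zS_{i+1}^z-S_i^xS_{i+1}^x-S_i^yS_{i+1}^y\right),
\label{chain}
\end{equation}
with even $N$. Its spinon gap is $\Delta\approx0.195$. We average over delays spread over an infinitely long interval and, for each $N$, take the weak-pulse limit $\theta\to0$ at fixed $\tau=n\theta^2$.

{\it Result 1.} There is a constant $c>0$ such that, for all sufficiently large $\beta$ and for $e^{-\beta\Delta}\le\tau\le e^{-(1-c)\beta\Delta}$,
\begin{align}
\liminf_{N\to\infty}\frac1N\ln\frac{p(\Emin)}{p_C(\Emin)}&\ge\frac{\tau}{20\Delta},\label{low}\\
\liminf_{N\to\infty}\frac1N\ln\frac{p(\Emax)}{p_C(\Emax)}&\ge2c\beta.\label{high}
\end{align}

The derivation takes the gap and the low-temperature free energy of the chain from the Bethe-ansatz literature. It makes no ergodicity assumption. In the above range of $\tau$, the absorbed energy is extensive and much larger than the initial thermal energy. The ground state is overpopulated because each transition out of it absorbs at least $2\Delta$, while the canonical ensemble stores energy in portions of $\Delta$. The highest level is overpopulated because the pulses climb towards it in steps much larger than $\Delta$.

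The excess thus grows with the size of the cluster. Nevertheless, the distribution stays far from the QMC one. Let $\sigma_\beta^2$ be the canonical energy variance and $\sigma_0^2$ its value at infinite temperature. Let $U$ be the initial average energy measured from $\Emin$. Finally, let $w$ and $w_Q$ be the actual and the QMC probabilities of $E\le\Emin+U/2$.

{\it Result 2.} For any $H$ and any unitary evolution, or mixture of such evolutions, ending at $\Eav<0$,
\begin{equation}
w_Q-w\ge\frac{\Eav}{\Emin}-\frac{2\sigma_0^2}{|\Emin|\,U}-\frac{4\sigma_\beta^2}{U^2}.
\label{nogo}
\end{equation}

For the chain (\ref{chain}) at fixed $\beta$, the last two terms are $O(1/N)$. A large chain can therefore approach the QMC statistics only if $\Eav/N\to0$. This holds for any number, shape and timing of the pulses.

To find the distribution itself, we turn to the cluster of Erd\H{o}s and Schr\"oder\cite{Erdos},
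\begin{equation}
H={\cal N}^{-1/2}\sum_IJ_I\sigma_I,\qquad{\cal N}=3^k\binom Nk.
\label{glass}
\end{equation}
Here $\sigma_I$ runs over all products of $k$ Pauli matrices on distinct sites, and $J_I$ are independent standard Gaussian numbers. We let $N\to\infty$ with $k^2/N\to\lambda$ and $k\theta^2/3\to\gamma$, where $0<\lambda,\gamma<\infty$, and define
\begin{equation}
q=e^{-4\lambda/3},\qquad r=e^{-\gamma},\qquad\Ee=\frac2{\sqrt{1-q}}.
\end{equation}
The normalized density of states tends to the $q$-Gaussian measure $\mu$ on $[-\Ee,\Ee]$\cite{Erdos}. From now on, occupations are multiplied by $2^N$, so that $\int p\,d\mu=1$. The delays are independent and uniformly distributed over intervals whose widths tend to infinity with $N$, at any rate.

{\it Result 3.} For every $n\ge1$, the total occupation of any energy interval converges in probability to the integral of $p_n\,d\mu$ over that interval, where
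\begin{equation}
p_n(E)=\int K_s(E,y)\,p_0(y)\,d\mu(y),\qquad s=r^n.
\label{pn}
\end{equation}
Here $p_0(y)\propto e^{-\beta y}$, and $K_s$ is the $q$-Mehler kernel (\ref{mehler}). This holds for a single realization of the couplings and the delays. It also holds for a single initial wave function with thermal occupations and random phases.

In particular, $\Eav$ decays as $r^n$. In the limit of zero initial temperature, $p_n$ becomes
\begin{equation}
P_a(E)=\prod_{j=0}^\infty\frac{1-a^2q^j}{\left(1+a^2q^{2j}+2aq^jE/\Ee\right)^2}
\label{Pa}
\end{equation}
with $a=r^n$. This is a product of squared factors of the QMC form. As $q\to0$, only one factor survives, and $P_a\propto(E-z')^{-2}$ with $z'=-a-1/a$. The QMC law has the exponent $-1$ instead.

The next result describes the shape of $p_n$ at all temperatures.

{\it Result 4.} For every $n\ge1$, there is a positive measure $W$, not concentrated at one point, such that
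\begin{equation}
p_n(E)=\int_{[0,\,r^n\beta]}e^{-bE}\,W(db).
\label{mixture}
\end{equation}
Hence $\ln p_n$ is strictly convex, and $p_n$ crosses $p_C$ exactly twice. Moreover, with $a=|\Eav|/\Ee$,
\begin{equation}
p_C(\pm\Ee)<p_n(\pm\Ee)<P_a(\pm\Ee)<p_Q(\pm\Ee).
\label{order}
\end{equation}
The energy variances of the four distributions are ordered in the same way.

If the QMC ensemble is condensed, $p_Q(-\Ee)$ is understood as infinite. Equation (\ref{mixture}) gives a precise form to the suggestion\cite{Ji} that the pulses create a superposition of different temperatures. Inequalities (\ref{order}) show that the pulses always move the ends of the distribution towards the QMC values and never reach them.

One can also say how far the distribution moves. The variance $v_n$ obeys the exact law
\begin{equation}
1-v_n=r^{2n}(1-v_0),
\label{var}
\end{equation}
so that $dv/d\Eav=2(v-1)/\Eav$. The Fokker-Planck relation of Ref.~\cite{Bunin} gives $2v/\Eav+2/\beta'$ instead, which agrees with this law only in the high-temperature regime $\beta'\simeq|\Eav|$. At late stages, to order $\Eav^2$,
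\begin{equation}
v_C=1-\tfrac{1-q}2\Eav^2,\qquad v_Q=1+q\Eav^2,
\label{late}
\end{equation}
whereas $P_a$ has variance $1-\frac{1-q}4\Eav^2$. A cold cluster thus covers the fraction $(1-q)/[2(1+q)]$ of the distance from the canonical to the QMC variance. This fraction is always below one half.

In conclusion, we have established the two-sided excess in two settings and determined its relation to the QMC statistics. For the nearest-neighbor chain, our derivation is limited to low temperatures and to the weak-pulse limit. It does not cover the value $\beta=1$ or the $4\pi$-pulses simulated in Ref.~\cite{Ji}. Results 3 and 4 cover all temperatures and all numbers of pulses, but they require many-spin interactions. Whether $\ln p$ is convex at all temperatures for large short-range clusters remains an open question.

\begin{center}
{\bf SUPPLEMENTARY MATERIAL}
\end{center}

\setcounter{equation}{0}
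\renewcommand{\theequation}{S\arabic{equation}}

\subsection{Both ends of the spectrum for the spin chain}

Here we prove Result 1. Rotating every second spin by $\pi$ around the $z$-axis turns Eq.~(\ref{chain}) into the antiferromagnetic XXZ chain with anisotropy $\cosh\eta=2$. Define
\[
\Delta=\tfrac12\sinh\eta\sum_{m=-\infty}^\infty\frac{(-1)^m}{\cosh m\eta},\quad Z(b)={\rm Tr}\,e^{-b(H-\Emin)},
\]
and $f(b)=\lim N^{-1}\ln Z(b)$. We use two published Bethe-ansatz results.

(i) The ground state is unique and has $M_z=0$. The gap to the sectors $M_z=\pm1$ tends to $2\Delta$ as $N\to\infty$\cite{Cloizeaux}.

(ii) As $b\to\infty$, $f(b)/(b^{-1/2}e^{-b\Delta})$ tends to a positive constant\cite{Johnson}.

The function $f$ is convex and smooth\cite{Araki}. Hence the thermal energy per spin above the ground state tends to $\varepsilon(b)=-f'(b)$. Bounding $f'$ by difference quotients and using (ii), we get
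\begin{equation}
\varepsilon(b)/f(b)\to\Delta\qquad(b\to\infty).
\label{ratio}
\end{equation}
The N\'eel trial state shows that $e_0=\lim|\Emin|/N\ge1/2$.

{\it Equation of motion.} Let $\Pi_E$ be the spectral projectors of $H$. Define ${\cal D}O=\sum_E\Pi_EO\Pi_E$ and $X_\omega=\sum_E\Pi_{E+\omega}M_x\Pi_E$. Averaging over a delay replaces $\rho$ by ${\cal D}\rho$. At fixed $N$, one cycle changes the average of a function $g(H)$ by $\theta^2\langle{\cal L}g(H)\rangle+O(\theta^3)$, where
\begin{align}
{\cal L}g(H)&=-\tfrac12{\cal D}[M_x,[M_x,g(H)]]\nonumber\\
&=\sum_\omega X_\omega^\dagger X_\omega\,[g(H+\omega)-g(H)].
\label{L}
\end{align}
The first-order term is absent because ${\cal D}[M_x,g(H)]=0$. The occupations therefore have Lipschitz limits in $\tau$ along subsequences $\theta\to0$. For any such limit, ${\cal L}g(H)\ge\tilde g(H)$ implies $d\langle g\rangle/d\tau\ge\langle\tilde g\rangle$.

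Evaluating the double commutator gives
\begin{equation}
{\cal L}H=-3{\cal D}\sum_i\left(S_i^zS_{i+1}^z-S_i^yS_{i+1}^y\right).
\label{LH}
\end{equation}
On the four Bell states of a bond, the bond energy equals $0,-1,\frac12,\frac12$. The corresponding values of $3(S^zS^z-S^yS^y)$ are $0,-\frac32,\frac32,0$. Consequently,
\begin{equation}
{\cal L}H\ge-2H-N/2,\qquad\|{\cal L}H\|\le3N/2,
\label{heat}
\end{equation}
and $\Emax-\Emin\le3N/2$. Below, $o(1)$ refers to $\beta\to\infty$ taken after $N\to\infty$, uniformly in the stated range of $\tau$.

{\it Lowest level.} The ground state is symmetric under rotations around $z$, so Eq.~(\ref{LH}) gives $\sum_\omega\omega\langle X_\omega^\dagger X_\omega\rangle=\frac32|\Emin|$ in this state. By (i), only $\omega\ge2\Delta-o(1)$ contribute. The rate of leaving the ground state is thus at most $[\frac34+o(1)]Ne_0/\Delta$. Since $f(\beta)=o(\tau)$ by (ii),
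\begin{equation}
N^{-1}\ln p(\Emin)\ge-\left[\tfrac34+o(1)\right]e_0\tau/\Delta.
\label{plow}
\end{equation}
By the second bound in (\ref{heat}), $\Eav/N=-e_0+o(1)$ throughout the evolution. By the first, the heating rate per spin is at least $2e_0-\frac12-o(1)\ge e_0-o(1)$. Hence $\beta'\le\beta_1$, where $\varepsilon(\beta_1)=0.9\,e_0\tau$. Using $p_C(\Emin)\le1/Z(\beta_1)$ and Eq.~(\ref{ratio}), we find
\[
N^{-1}\ln p_C(\Emin)\le-[0.9+o(1)]\,e_0\tau/\Delta.
\]
Together with Eq.~(\ref{plow}) and $e_0\ge1/2$, this proves Eq.~(\ref{low}).

{\it Transitions near the highest level.} Put $V=\Emax-H$. Choose a smooth odd function $\phi$ supported on $2\le|\omega|\le4$, with $0\le\phi\le1$ on $[-4,-2]$ and $\phi(-3)=1$. We claim that there is a small $\delta>0$ such that, for all large $N$,
\begin{equation}
\sum_\omega\phi(\omega)X_\omega^\dagger X_\omega\ge N/8\quad\hbox{on the subspace }V\le\delta N.
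\label{weight}
\end{equation}
Write $\phi(\omega)=\int\hat\phi(t)e^{i\omega t}dt$. Since $\phi$ is odd, the left side equals ${\cal D}\sum_jB_j$, where
\[
B_j=\tfrac12\int\hat\phi(t)\,[M_x,e^{iHt}S_j^xe^{-iHt}]\,dt.
\]
The Lieb-Robinson bound\cite{Lieb} and the rapid decay of $\hat\phi$ imply that $B_j$ is bounded uniformly in $N$. They also imply that it is within $1/50$ in norm of an operator $B_j'$ acting on $\ell$ consecutive sites, with $\ell$ independent of $N$.

The level $\Emax$ consists of the two fully polarized states. Acting on either of them, $M_x$ creates an eigenstate with $\omega=-3$ and squared norm $N/4$. Thus $\langle B_j\rangle=1/4$ in both.

The bond energies listed above show that $V$ is at least half the number of antiparallel bonds. Take an eigenstate with $V\le\delta N$, and consider the support of $B_j'$ together with one adjacent site. Averaged over $j$, the probability that these $\ell+1$ spins are not all parallel is at most $2\ell\delta$. The operator $B_j'$ has no matrix elements between the two parallel configurations, because it does not act on the added site. Hence
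\[
N^{-1}\sum_j\langle B_j\rangle\ge\tfrac14-\tfrac2{50}-O(\sqrt{\ell\delta}),
\]
which proves (\ref{weight}).

{\it Highest level.} The adjoint of the averaged cycle is the same cycle with $\theta\to-\theta$, and it has the same ${\cal L}$. Let $u(b,t)=\langle e^{bV}\rangle$ in this adjoint process, started from the equal mixture of the two polarized states. Then
\begin{equation}
p(\Emax)=e^{-\beta(\Emax-\Emin)}\,u(\beta,\tau)/Z(\beta).
\label{ptop}
\end{equation}
For $b>0$ and all real $\omega$,
\[
e^{-b\omega}-1\ge-b\omega+(e^{2b}-1-2b)\max\{\phi(\omega),0\}.
\]
Equations (\ref{L}), (\ref{heat}) and (\ref{weight}) then give
\begin{equation}
\partial_tu\ge\Lambda u_<-\tfrac32bNu,\qquad\Lambda=\tfrac N8(e^{2b}-1-2b),
\label{ode}
\end{equation}
where $u_<\le e^{b\delta N}$ is the contribution to $u$ from $V\le\delta N$.

Set $b=\beta/2$. Suppose that $u_<\ge u/2$ for all $t\le\tau$. Then Eq.~(\ref{ode}) implies
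\[
\exp\left(\tfrac12\Lambda\tau-\tfrac32bN\tau\right)\le u(b,\tau)\le2e^{b\delta N}.
\]
This is impossible for large $\beta$, because $\tau\ge e^{-\beta\Delta}$ and $\Delta<1$. Hence, at some $t_1\le\tau$, the contribution from $V>\delta N$ exceeds $u/2\ge\frac12e^{-3bNt_1/2}$. It follows that $u(\beta,t_1)\ge\frac12e^{b\delta N-3bNt_1/2}$. Applying Eq.~(\ref{ode}) with $\beta$ in place of $b$ between $t_1$ and $\tau$, we obtain
\begin{equation}
u(\beta,\tau)\ge\tfrac12\exp\left[\tfrac12\beta N(\delta-3\tau)\right].
\label{u}
\end{equation}

Now choose $c=\delta/12$. The final energy per spin above the ground state is at most $\varepsilon(\beta)+\frac32\tau$. By (ii) and Eq.~(\ref{ratio}), this is less than $\varepsilon((1-2c)\beta)$ for large $\beta$. Thus $\beta'\ge(1-2c)\beta$. Since $p_C(\Emax)\le e^{-\beta'(\Emax-\Emin)}$, Eqs.~(\ref{ptop}) and (\ref{u}) yield
\[
\frac1N\ln\frac{p(\Emax)}{p_C(\Emax)}\ge\beta\left[6c-3c-o(1)\right].
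\]
This proves Eq.~(\ref{high}).

\subsection{Distance from the quantum micro-canonical ensemble}

Here we prove Result 2. The normalized QMC occupations are $p_Q(E_j)=2^{-N}(\Eav-z)/(E_j-z)$. Since $H$ is traceless, $\sum_jp_Q(E_j)E_j(E_j-z)=0$. Therefore
\[
\langle E^2\rangle_Q=z\Eav\ge\Emin\Eav.
\]
Let $E_*=\Emin+U/2$, which is negative. The levels with $E_j\le E_*$ have $E_j^2\le\Emin^2$. For all other levels,
\[
2^Np_Q(E_j)\le\frac{|z|}{|z|-|E_*|}\le\frac{2|\Emin|}U.
\]
Thus $\Emin\Eav\le\Emin^2w_Q+2\sigma_0^2|\Emin|/U$.

On the other hand, the weight of any $m$-dimensional subspace cannot exceed the sum of the $m$ largest eigenvalues of the density matrix\cite{Fan}. These eigenvalues are conserved and initially belong to the lowest levels. Hence $w$ cannot exceed its initial value, which is at most $4\sigma_\beta^2/U^2$ by Chebyshev's inequality. Mixing different evolutions preserves this bound. The two estimates give Eq.~(\ref{nogo}).

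\subsection{Traces for the cluster with random interactions}

We write $\tr=2^{-N}{\rm Tr}$, $\|O\|_2^2=\tr\,O^\dagger O$ and $H'=R^\dagger HR$. If each $H_i$ is $H$ or $H'$, then, in probability,
\begin{equation}
\tr(H_1\cdots H_m)\to\sum_\pi q^{{\rm cr}(\pi)}r^{{\rm mix}(\pi)}.
\label{chords}
\end{equation}
The sum runs over all pairings of $m$ points on a circle by chords. Here ${\rm cr}$ counts the crossings, and ${\rm mix}$ counts the chords joining $H$ to $H'$. This is an adaptation of the moment calculations of Refs.~\cite{Erdos,Berkooz,Pluma} to a rotated Hamiltonian.

To verify it, apply Wick's theorem to the $J_I$. Each chord then carries an independent random set of $k$ sites with random Pauli labels, and the trace factorizes over sites into factors of modulus at most one. The probability that three chords share a site is $O(k^3/N^2)\to0$. The pairwise overlaps tend to independent Poisson variables with mean $\lambda$\cite{Erdos}.

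A site belonging to one chord contributes $1$, or $(1+2\cos\theta)/3$ if the chord is mixed. Each mixed chord thus gives $r$ in the limit. A site shared by two chords contributes $-1/3+O(\theta)$ if they cross and $1+O(\theta)$ otherwise. Averaging over the overlap gives $e^{-4\lambda/3}=q$ per crossing. This proves Eq.~(\ref{chords}) for the mean.

The derivative of the trace with respect to $J_I$ is a sum of $m$ terms ${\cal N}^{-1/2}\tr(\sigma_IY)$, possibly with rotated $\sigma_I$, where $Y$ is a product of $m-1$ Hamiltonians. The $\sigma_I$ are orthonormal. The Gaussian Poincar\'e inequality and Bessel's inequality therefore bound the variance by $O(1/{\cal N})$.

Finally, the mean of $\tr H^{2m}$ is at most $(2m-1)!!$. With H\"older's inequality, this allows one to truncate the Taylor series of $e^{-\beta H}$ and $e^{\pm iHt}$ uniformly in $N$. Traces containing these exponentials converge as well.

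We use the following known facts\cite{BKS}. The right side of Eq.~(\ref{chords}) is the trace of a product of bounded operators $x$ and $x'$, each having the absolutely continuous distribution $\mu$. The orthogonal polynomials of $\mu$ obey
\[
xh_m=h_{m+1}+[m]h_{m-1},\qquad\textstyle\int h_m^2\,d\mu=[m]!,
\]
where $h_0=1$, $[m]=(1-q^m)/(1-q)$ and $[m]!=[1]\cdots[m]$. Replacing a group of $m$ adjacent equal factors by $h_m(x)$ or $h_m(x')$ removes the pairings with chords inside that group. For $0<s<1$, the map $\Gamma_s:h_m\mapsto s^mh_m$ has the positive kernel
\begin{align}
K_s(x,y)&=\prod_{j=0}^\infty\frac{1-s^2q^j}{\kappa(sq^j)},\label{mehler}\\
\kappa(u)&=(1-u^2)^2+(1-q)u\left[u(x^2+y^2)-(1+u^2)xy\right]\nonumber
\end{align}
with respect to $\mu$. Thus $\Gamma_s\Gamma_{s'}=\Gamma_{ss'}$, and $\Gamma_s$ does not increase the supremum norm. Substitution gives $K_a(E,-\Ee)=P_a(E)$.

\subsection{Series of pulses with random delays}

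Here we prove Result 3. Fix $m$ and define
\[
A=h_m(H')-r^mh_m(H),\qquad A(t)=e^{iHt}Ae^{-iHt}.
\]
For $\varrho_n=2^N\rho_n$, Eq.~(\ref{cycle}) gives exactly
\begin{equation}
\tr[h_m(H)\varrho_n]=r^m\tr[h_m(H)\varrho_{n-1}]+\tr[A(t_n)\varrho_{n-1}].
\label{step}
\end{equation}
We need to show that the last term tends to zero.

Let $C_N(t)=\tr[A(t)A]$, and let $C(t)$ be its limit. We first show that $C(t)\to0$ as $|t|\to\infty$. This kind of mixing property is known for $q$-Gaussian algebras\cite{Bikram}; we include a direct argument. With $A$ expressed through $x$ and $x'$, put
\[
c_{ij}=\tr[h_i(x)Ah_j(x)A]/\sqrt{[i]!\,[j]!}.
\]
This vanishes unless $|i-j|\le2m$. Expand both factors $A$. A pairing with $\nu$ chords between the two groups of $m$ points receives the weight $q^{\rm cr}(r^{2m-2\nu}-r^{2m})$, so only $\nu\ge1$ contributes.

There are at most $(2m+i+j)^{2m}$ ways to choose the partners of these $2m$ points. The remaining $l\ge i-2m$ chords join the groups $i$ and $j$. All of them cross a chord joining the two $m$-groups, which gives a factor $q^l$. Summing over their mutual crossings gives $[l]!\le\sqrt{[i]!\,[j]!}$. Hence
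\[
|c_{ij}|\le(2m+i+j)^{2m}q^{i-2m},
\]
and $\sum|c_{ij}|^2<\infty$. The $c_{ij}$ are therefore the expansion coefficients of a function $F\in L^2(\mu\times\mu)$, and
\[
C(t)=\iint e^{it(y-y')}F(y,y')\,d\mu(y)\,d\mu(y').
\]
This tends to zero by the Riemann-Lebesgue lemma.

Next, fix $L$ and divide the range of $t_n$ into intervals of lengths between $L$ and $2L$. On each interval, consider the average of the rank-one map $O\mapsto A(t)\,\tr[A(t)O]$. Its operator norm is bounded by its Hilbert-Schmidt norm. Since $\varrho_{n-1}$ does not depend on $t_n$, the average over $t_n$ satisfies
\[
\overline{|\tr[A(t_n)\varrho_{n-1}]|^2}\le\|\varrho_0\|_2^2\left[\frac1L\int_{-2L}^{2L}|C_N(t)|^2dt\right]^{1/2}.
\]
We have used $\|\varrho_{n-1}\|_2=\|\varrho_0\|_2$. Both this norm and $C_N(0)\ge|C_N(t)|$ are bounded in probability. Taking $N\to\infty$ and then $L\to\infty$ shows that the last term in Eq.~(\ref{step}) tends to zero in probability.

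By induction, $\tr[h_m(H)\varrho_n]\to r^{nm}\int h_mp_0\,d\mu$ for every $m$. These are the moments of $(\Gamma_{r^n}p_0)\,d\mu$. This measure has compact support and no atoms, so the weights of all intervals converge.

For a wave function with thermal occupations and independent uniform phases, the average over the phases reproduces $\rho_0$. The variance of the expectation value of any projector is at most ${\rm Tr}\rho_0^2=2^{-N}\|\varrho_0\|_2^2\to0$. This completes the proof.

\subsection{Superposition of canonical distributions}

Here we prove Eq.~(\ref{mixture}). Let $G$ be defined by $Gh_m=mh_m$, so that $s\partial_s\Gamma_s=\Gamma_sG$. We claim that
\begin{equation}
Gx^m=mx^m-2\sum_{i+j+l=m-2}x^{i+l}\,\Gamma_qx^j.
\label{gen}
\end{equation}
By Eq.~(\ref{chords}) with $r=s$, the integral $\int(\Gamma_sx^m)x^{m'}d\mu$ is the sum over pairings of $m+m'$ points, with a factor $s$ for each chord leaving the first $m$ points. Differentiating at $s=1$ multiplies each pairing by $m$ minus twice the number of chords internal to these points.

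Mark one internal chord, with $i$ points to its left, $j$ under it and $l$ to its right. Deleting it leaves an arbitrary pairing of the other points, with a factor $q$ for each chord leaving the $j$ points. The sum over these pairings is $\int(\Gamma_qx^j)x^{i+l+m'}d\mu$. Since $m'$ is arbitrary, Eq.~(\ref{gen}) follows. The same contraction rule underlies the $q$-deformed It\^o formula\cite{Donati}.

Write $e_b(x)=e^{-bx}$. Summing Eq.~(\ref{gen}) with coefficients $(-B)^m/m!$ gives
\[
(G-B\partial_B)\,e_B=-2\int_0^Bb\,e_b\,\Gamma_qe_{B-b}\,db.
\]
Now put $B=s\beta/u$, and integrate $\partial_u(\Gamma_ue_B)$ from $u=s$ to $u=1$:
\begin{equation}
\Gamma_se_\beta=e_{s\beta}+2\int_s^1\frac{du}u\int_0^Bb\,\Gamma_u\!\left[e_b\,\Gamma_qe_{B-b}\right]db.
\label{volterra}
\end{equation}
At each order in $\beta$, this is an identity between polynomials. Both series converge uniformly on $[-\Ee,\Ee]$, because each $\Gamma_u$ is a contraction.

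All coefficients in Eq.~(\ref{volterra}) are positive. We define measures by $W^0_{s,\beta}=0$ and
\[
W^{\nu+1}_{s,\beta}=\delta_{s\beta}+2\int_s^1\!\frac{du}u\!\int_0^B\!b\,db\!\int W^\nu_{q,B-b}(db')\,W^\nu_{u,b+b'}.
\]
By induction, they are positive, increase with $\nu$, and are supported on $[0,s\beta]$. For the last property, note that $b+b'\le B$.

Let $D^\nu_{s,\beta}=\Gamma_se_\beta-\int e_b\,W^\nu_{s,\beta}(db)$. Subtraction gives
\begin{align*}
D^{\nu+1}_{s,\beta}=2\int_s^1\frac{du}u\int_0^B&b\,db\,\Big\{\Gamma_u\!\left[e_bD^\nu_{q,B-b}\right]\\
&+\int W^\nu_{q,B-b}(db')\,D^\nu_{u,b+b'}\Big\}.
\end{align*}
Hence $D^\nu\ge0$ for all $\nu$. Restrict $\beta$ to a bounded interval on which $\|e_\beta\|_\infty\le C$. Evaluating $D^\nu\ge0$ at $x=0$ shows that each $W^\nu$ has mass at most $C$.

Let $d_\nu(\beta)$ be the supremum of $\|D^\nu_{s,b}\|_\infty$ over $0<s\le1$ and $b\le\beta$. Changing the integration variable from $u$ to $B$, we find
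\[
d_{\nu+1}(\beta)\le2C\int_0^\beta B\,d_\nu(B)\,dB.
\]
Thus $d_\nu(\beta)\le C(C\beta^2)^\nu/\nu!\to0$. The increasing limit of $W^\nu_{s,\beta}$, divided by $\int e_\beta\,d\mu$, is the required measure $W$.

This measure has an atom at $s\beta$. Already $W^2_{s,\beta}$ also has positive weight at the points $u[b+q(B-b)]<s\beta$. Finally, $(\ln p_n)''$ is the variance of $b$ under the normalized measure proportional to $e^{-bE}W(db)$. It is therefore strictly positive.

\subsection{Comparison of the four distributions}

It remains to prove the inequalities in Result 4. We use the classical crossing criterion\cite{Karlin}. Suppose that two probability distributions $P$ and $\tilde P$ on $[-\Ee,\Ee]$ have the same mean, and that $\tilde P-P$ has the sign of a strictly convex function $g$. Then $g$ changes sign twice inside the interval. Otherwise, a linear function would have the same sign as $\tilde P-P$, in contradiction with the equality of the norms and the means.

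It follows that $\tilde P>P$ at both ends. Furthermore, every strictly convex function has a larger average under $\tilde P$. To see this, subtract from it the straight line that agrees with it at the two zeros of $g$.

First, take $P=p_C$, $\tilde P=p_n$ and $g=\ln(p_n/p_C)$. This gives the two crossings, the first inequality in (\ref{order}), and $v_C<v_n$.

Second, $P_a=K_a(\cdot,-\Ee)$ has mean $-a\Ee$ and variance $1-a^2$. By Eq.~(\ref{Pa}), $\ln P_a$ is strictly convex. Choose $a_0$ so that $P_{a_0}$ has the mean of $p_0$; then $a=sa_0$. The criterion applies to $P=p_0$ and $\tilde P=P_{a_0}$. The functions $K_s(\pm\Ee,y)=P_s(\mp y)$ are strictly convex in $y$, so
\[
p_n(\pm\Ee)<\int K_s(\pm\Ee,y)P_{a_0}(y)\,d\mu(y)=P_a(\pm\Ee).
\]
The criterion also gives $v_0<1-a_0^2$. Since $h_1=E$ and $h_2=E^2-1$, we have $1-v=\langle h_1\rangle^2-\langle h_2\rangle$. This proves Eq.~(\ref{var}) and hence $v_n<1-a^2$.

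Third, the QMC density is $p_Q=(\Eav-z)/(E-z)$. If no $z\le-\Ee$ normalizes it, one sets $z=-\Ee$ and places the missing weight at $-\Ee$, which is the condensate\cite{Fine,White}. In both cases, $1/p_Q$ is linear. The function $1/P_a$ is a product of squares of positive increasing linear functions, and so it is strictly convex. We apply the criterion to $P=P_a$ and $\tilde P=p_Q$ with $g=1/P_a-1/p_Q$. A condensate is consistent with the sign of $g$, since in that case $g(-\Ee)>0$. This gives the last inequality in (\ref{order}) and $1-a^2<v_Q$.

Equation (\ref{late}) follows by expanding Eq.~(\ref{laws}) in $\beta'$ and $1/z$, using $\int E^2d\mu=1$ and $\int E^4d\mu=2+q$.

\begin{thebibliography}{99}

\bibitem{Ikeda} T. N. Ikeda and A. Polkovnikov, Phys. Rev. B {\bf 104}, 134308 (2021).

\bibitem{Ji} K. Ji and B. V. Fine, Phys. Rev. Lett. {\bf 107}, 050401 (2011); arXiv:1102.3651.

\bibitem{Wootters} W. K. Wootters, Found. Phys. {\bf 20}, 1365 (1990); D. C. Brody and L. P. Hughston, J. Math. Phys. {\bf 39}, 6502 (1998).

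\bibitem{Fine} B. V. Fine, Phys. Rev. E {\bf 80}, 051130 (2009).

\bibitem{White} C. D. White, M. Winer, and N. Bernstein, arXiv:2601.18869.

\bibitem{Bunin} G. Bunin, L. D'Alessio, Y. Kafri, and A. Polkovnikov, Nature Phys. {\bf 7}, 913 (2011).

\bibitem{Kota} V. K. B. Kota and M. Vyas, arXiv:2011.05799.

\bibitem{Louw} J. C. Louw, arXiv:2609.16438.

\bibitem{Erdos} L. Erd\H{o}s and D. Schr\"oder, Math. Phys. Anal. Geom. {\bf 17}, 441 (2014).

\bibitem{Cloizeaux} J. des Cloizeaux and M. Gaudin, J. Math. Phys. {\bf 7}, 1384 (1966); C. N. Yang and C. P. Yang, Phys. Rev. {\bf 150}, 321 and 327 (1966).

\bibitem{Johnson} J. D. Johnson and B. M. McCoy, Phys. Rev. A {\bf 6}, 1613 (1972); M. Takahashi, Prog. Theor. Phys. {\bf 50}, 1519 (1973). See also J. De Nardis, M. Medenjak, T. Prosen, and E. Ilievski, arXiv:1903.07598.

\bibitem{Araki} H. Araki, Commun. Math. Phys. {\bf 14}, 120 (1969).

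\bibitem{Lieb} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972).

\bibitem{Fan} K. Fan, Proc. Natl. Acad. Sci. USA {\bf 35}, 652 (1949).

\bibitem{Berkooz} M. Berkooz, P. Narayan, and J. Sim\'on, J. High Energy Phys. 08 (2018) 192.

\bibitem{Pluma} M. Pluma and R. Speicher, arXiv:1905.12999.

\bibitem{BKS} M. Bo\.zejko, B. K\"ummerer, and R. Speicher, Commun. Math. Phys. {\bf 185}, 129 (1997).

\bibitem{Bikram} P. Bikram and K. Mukherjee, J. Funct. Anal. {\bf 273}, 1443 (2017).

\bibitem{Donati} C. Donati-Martin, Probab. Theory Relat. Fields {\bf 125}, 77 (2003).

\bibitem{Karlin} S. Karlin and A. Novikoff, Pacific J. Math. {\bf 13}, 1251 (1963).

\end{thebibliography}

\end{document}
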